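\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Common graphs with arbitrary girth, connectivity\\ and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{common} if, among all 2-edge-colourings of a large complete graph, the random one asymptotically has the fewest monochromatic copies of it. We prove that there is a common graph with any prescribed chromatic number $r\geq3$, girth $g\geq 3$ and connectivity $k\geq1$, which answers a question of Ko and Lee. More strongly, once $d$ exceeds an absolute constant, every $K_4$-free graph that has a cycle and maximum degree less than $d$ is an induced subgraph of a $d$-regular $d$-connected common graph with the same girth and chromatic number. This also proves a conjecture of Behague, Morrison and Noel. We obtain an analogue for any number of colours.
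\end{abstract}

\section{Introduction}
The \emph{Ramsey multiplicity} problem asks how few monochromatic copies of a graph $H$ an $m$-edge-colouring of $K_n$ can have. If the uniformly random colouring is asymptotically optimal, then $H$ is called \emph{$m$-common}, or just \emph{common} when $m=2$. The first example was the triangle, due to Goodman~\cite{G59}. Conjectures of Erd\H{o}s~\cite{E62} and of Burr and Rosta~\cite{BR80} predicted that all cliques, and indeed all graphs, are common, but Thomason~\cite{T89} and Sidorenko~\cite{S89} found counterexamples. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JST96} then showed that a common graph never contains $K_4$.

Common graphs that are far from bipartite have been hard to find. The first 4-chromatic one appeared in 2012~\cite{HHKNR12}. Kr\'al', Volec and Wei~\cite{KVW} reached every chromatic number, for any number of colours, by linking a graph of sufficiently large girth to a large complete bipartite graph. Ko and Lee~\cite{KL} turned these examples into highly connected common graphs. Both constructions create many 4-cycles, and Ko and Lee asked~\cite[Question~3.1]{KL} whether an $r$-chromatic $k$-connected common graph can have arbitrarily large girth. In another direction, Behague, Morrison and Noel~\cite[Section~7]{BMN} conjectured that every $K_4$-free graph is an induced subgraph of a connected common graph. Our main result settles both problems.

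\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. Let $F$ be a $K_4$-free graph that contains a cycle, and let $d\geq\max\{d_0,\Delta(F)+1\}$ be an integer. Then there are infinitely many $d$-regular $d$-connected common graphs that contain $F$ as an induced subgraph and have the same girth and the same chromatic number as $F$.
\end{theorem}

By~\cite{JST96}, the subgraphs of common graphs are therefore exactly the $K_4$-free graphs. The connectivity in Theorem~\ref{main} is the largest that the degree allows. The condition $d>\Delta(F)$ cannot be relaxed in general, as a connected $d$-regular graph has no $d$-regular proper subgraph. For the question of Ko and Lee, all three parameters can be prescribed exactly.

\begin{corollary}\label{exact}
For all integers $r,g\geq 3$ and $k\geq1$, there is a common graph with chromatic number~$r$, girth $g$ and connectivity $k$. If $k\geq Cr\log r$, where $C$ is an absolute constant, then it can be chosen $k$-regular.
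\end{corollary}

For $g\geq4$ the order $r\log r$ is optimal even among graphs that need not be common, by Johansson's bound $\chi=O(\Delta/\log\Delta)$ for triangle-free graphs (see~\cite{M19}).

With more colours there is a further obstruction: Kr\'al', Noel, Norin, Volec and Wei~\cite[Theorem~3]{KNNVW} proved that no graph of odd girth is $m$-common for $m\geq3$. Thus, in the next theorem, triangles must be excluded and the girth is the largest possible.

\begin{theorem}\label{multi}
For each $m\geq3$ there is $d_0(m)$ with the following property. Let $F$ be a triangle-free graph of finite girth $g$, and let $d\geq\max\{d_0(m),\Delta(F)+1\}$ be an integer. Then there are infinitely many $d$-regular $d$-connected $m$-common graphs that contain $F$ as an induced subgraph and have girth $2\lfloor g/2\rfloor$ and chromatic number $\chi(F)$.
\end{theorem}

From~\cite{KNNVW,KVW} we take the strategy of letting a bipartite graph compensate for $F$, while treating separately the colourings in which one colour is sparse on a large set. From~\cite{KL} we take the idea of gluing copies of a graph along a hypergraph by Jensen's inequality. The main new ingredients are a gluing that creates no short cycles and an estimate that lets a chain of long cycles do the compensating. The proof does not rely on the theorems of~\cite{KVW}.

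\section{Proof of the main theorem}

We work with graph limits~\cite{L12}. A \emph{kernel} is a bounded symmetric measurable function $W:[0,1]^2\to\mathbb{R}$, and a \emph{graphon} is a kernel with values in $[0,1]$. The \emph{density} of $W$ is $\int W$, and
\[
t(H,W):=\int\prod_{uv\in E(H)}W(x_u,x_v)\,d\mu^{V(H)},
\]
with $\mu$ the Lebesgue measure. If $H$ has a root, then $t_x(H,W)$ is the same integral with the variable of the root fixed at $x$. A graph $H$ is $m$-common exactly when $\sum_i t(H,W_i)\geq m^{1-e(H)}$ for all graphons $W_1,\dots,W_m$ with sum $1$. For a set $Y$ of positive measure, $W[Y]$ is the restriction of $W$ to $Y^2$, with the measure on $Y$ normalised. Thus $t(H,W)\geq\mu(Y)^{v(H)}t(H,W[Y])$ for every graphon $W$. All sets and functions are measurable, logarithms are natural, and forests have infinite girth.

We shall prove the following explicit statement.

\begin{theorem}\label{general}
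Let $m,r\geq2$, $h\geq4$ and $d\geq 8m^2r\log(16m)$ be integers, with $h$ even. Let $F$ be an $r$-colourable $K_4$-free graph with $1\leq\Delta(F)<d$, whose girth $g$ is at least $h-1$ if $m=2$ and at least $h$ if $m\geq3$. Then there are infinitely many $d$-regular $d$-connected $m$-common graphs that contain $F$ as an induced subgraph and have girth $\min\{g,h\}$ and chromatic number $\chi(F)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{multi}]
A theorem of Johansson (see~\cite[Theorem~2]{M19}) states that $K_4$-free graphs of maximum degree $\Delta$ have chromatic number $O(\Delta\log\log\Delta/\log\Delta)$ as $\Delta\to\infty$. So if $d$ is large in terms of $m$, then every $K_4$-free $F$ with $\Delta(F)<d$ satisfies $d\geq8m^2\chi(F)\log(16m)$. Apply Theorem~\ref{general} with $h=2\lceil g/2\rceil$ if $m=2$ and with $h=2\lfloor g/2\rfloor$ otherwise.
\end{proof}

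\begin{proof}[Proof of Corollary~\ref{exact}]
There are $r$-chromatic graphs of arbitrarily large girth and maximum degree $O(r\log r)$~\cite{B78}. Let $F$ be the disjoint union of $C_g$ and such a graph of girth greater than $g$. Theorem~\ref{main} with $d=k$ gives the second assertion.

For the first, fix a large $d\geq k$ and take a graph $G$ from Theorem~\ref{main} so large that it has $k$ vertices at pairwise distance at least $g$. Glue two copies of $G$ along these vertices. The resulting graph $G'$ has chromatic number $r$, girth $g$ and connectivity exactly $k$. As in~\cite[Lemma~2.1]{KL}, it is common by convexity, since $t(G',W)\geq t(G,W)^2$ for every graphon $W$.
\end{proof}

We now describe the gluing. An \emph{$n$-partite $n$-graph} $\HH$ has disjoint vertex classes $V_1,\dots,V_n$ and a nonempty multiset of edges from $V_1\times\dots\times V_n$. Its \emph{incidence graph} $\Gamma(\HH)$ has a node for each vertex and each edge, and joins every edge to its $n$ vertices. We call $\HH$ \emph{Sidorenko} if every bounded $\Psi:[0,1]^n\to[0,\infty)$ satisfies
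\begin{equation}\label{sid}
\int\prod_{(v_1,\dots,v_n)\in E(\HH)}\Psi(x_{v_1},\dots,x_{v_n})\,d\mu^{V(\HH)}\geq\Big(\int\Psi\Big)^{e(\HH)}.
\end{equation}
Let $H\neq K_2$ be a connected graph with exactly $n$ leaves, listed in some order. To form $H[\HH]$, take a separate copy of $H$ for each edge $(v_1,\dots,v_n)$ of $\HH$ and identify its $j$-th leaf with $v_j$ for every $j$. Taking $\Psi$ in~\eqref{sid} to be the density of $H$ with the variables of its leaves fixed, we see that if $\HH$ is Sidorenko, then
\begin{equation}\label{glue}
t(H[\HH],W)\geq t(H,W)^{e(\HH)}\quad\text{for every graphon }W.
\end{equation}
The hypergraphs we need come from a double induction, similar to the one by which Sachs~\cite{S63} constructed regular graphs of large girth.

\begin{proposition}\label{hyper}
For all integers $d,\ell\geq2$ and $n\geq1$, there is a $d$-regular Sidorenko $n$-partite $n$-graph whose incidence graph is $\min\{n,d\}$-connected and has girth at least $2^\ell$.
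\end{proposition}

\begin{proof}
We use induction on $\ell$ and, for fixed $\ell$, on $n$. If $\ell=2$ or $n=1$, take one edge repeated $d$ times. Its incidence graph is $K_{d,n}$, and~\eqref{sid} is Jensen's inequality.

Otherwise, let $\cA$ be the hypergraph for the pair $(n-1,\ell)$, with edges $A_1,\dots,A_N$, and note that $N\geq d$. Let $\cB$ be the hypergraph for $(N,\ell-1)$. For each edge $B$ of $\cB$, take a new copy of $\cA$ and, for every $j$, extend its edge $A_j$ by the $j$-th vertex of $B$. The extended edges form a $d$-regular $n$-partite $n$-graph $\HH$ with last class $V(\cB)$ and $e(\HH)=Ne(\cB)$.

Given $\Psi$, put $\Phi(y_1,\dots,y_N):=\int\prod_j\Psi(x_{A_j},y_j)\,d\mu^{V(\cA)}$. As $\cB$ is Sidorenko, the left side of~\eqref{sid} is at least $(\int\Phi)^{e(\cB)}$. Applying~\eqref{sid} for $\cA$ to the function $\int\Psi(\cdot,y)\,dy$ gives $\int\Phi\geq(\int\Psi)^N$. Hence $\HH$ is Sidorenko.

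The graph $\Gamma(\HH)$ arises from $\Gamma(\cB)$ by replacing each edge-node $B$ with a copy $\Gamma_B$ of $\Gamma(\cA)$. The $N$ edges at $B$ become a matching from the $N$ edge-nodes of $\Gamma_B$ into $V(\cB)$. A cycle inside some $\Gamma_B$ has length at least $2^\ell$. Any other cycle projects to a nonempty closed trail in $\Gamma(\cB)$, of length $L\geq2^{\ell-1}$. It makes $L/2$ visits to the graphs $\Gamma_B$, and each visit uses at least two edges, since it starts and ends at distinct edge-nodes. So its length is at least $2L\geq2^\ell$.

Finally, let $X$ be a set of fewer than $\min\{n,d\}$ nodes of $\Gamma(\HH)$. Since $\Gamma(\cB)$ is $d$-connected and $\Gamma(\cA)$ is connected, $V(\cB)\setminus X$ lies in one component of $\Gamma(\HH)-X$. It remains to join every node of $\Gamma_B-X$ to this set. If $X\subseteq V(\Gamma_B)$, then each remaining edge-node has a neighbour in $V(\cB)\setminus X$, and each remaining vertex-node keeps one of its $d$ neighbours. If not, then fewer than $\min\{n-1,d\}$ nodes of $\Gamma_B$ are deleted. Thus $\Gamma_B-X$ is connected, and one of the $N$ matching edges avoids $X$.
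\end{proof}

From now on, fix $m,r,h,d$ and $F$ as in Theorem~\ref{general}. For $s\geq0$ we define a graph $H_s$. Choose vertices $v_1,\dots,v_k$, one from each component of $F$. Add a new path $v_1'\cdots v_k'$ and the edges $v_jv_j'$, and put $o_0:=v_k'$. For $i=1,\dots,s$, attach a new $h$-cycle at $o_{i-1}$ and let $o_i$ be the vertex opposite $o_{i-1}$ on it. We call the connected graph built so far the \emph{core}. Its vertices outside $F$ have degree at most $4$. To obtain $H_s$, attach leaves to the core until each core vertex has degree $d$.

For $s\geq1$, the graph $H_s$ has $n\geq d$ leaves. Let $\HH$ be given by Proposition~\ref{hyper} for $d$, $n$ and $\ell=h$, and put $G_s:=H_s[\HH]$.

\begin{lemma}\label{structure}
The graph $G_s$ is $d$-regular and $d$-connected, contains $F$ as an induced subgraph, and has girth $\min\{g,h\}$ and chromatic number $\chi(F)$.
\end{lemma}

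\begin{proof}
Regularity and the induced copy of $F$ are clear. There is a homomorphism from $G_s$ to $H_s$, and $\chi(H_s)=\chi(F)$. The core has girth $\min\{g,h\}$. Contracting every copy of the core turns $G_s$ into $\Gamma(\HH)$, and turns any cycle not contained in one copy into a nonempty closed trail. Such a cycle therefore has length at least $2^h$.

We claim that each core vertex $x$ of $H_s$ is joined to leaves by $d$ paths that pairwise share only~$x$. Start one path with each edge $xy$. If $y$ is a leaf, stop, and if $y$ is adjacent to a leaf, move to that leaf. Otherwise $y=v_j$ for some $j$, and $y$ has $d-1$ neighbours in $F$. This happens for at most one neighbour $y$ of $x$. In this case, move to a neighbour of $y$ that the bridge $v_jv_j'$ separates from $x$, and from there to a leaf. This proves the claim.

Now let $X\subseteq V(G_s)$ with $|X|<d$. As $\Gamma(\HH)$ is $d$-connected, $V(\HH)\setminus X$ lies in one component of $G_s-X$. By the claim, so does every other vertex of $G_s-X$.
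\end{proof}

It remains to show that $G_s$ is $m$-common for all large $s$. Put
\[
\beta:=\frac1{16m},\qquad\alpha:=\beta^{mr},\qquad\eta:=\alpha\beta^r.
\]
Call a graphon $W$ \emph{rich} if its density is at least $8\beta=1/(2m)$ and $t(K_r,W[Y])\geq\eta^r$ whenever $\mu(Y)\geq\beta$. For a graphon $W$ of density $p$, we write
\[
U:=W-p,\qquad\sigma:=\Big\|\int U(\cdot,y)\,dy\Big\|_2,\qquad\gamma:=\sigma^2+t(C_h,U),\qquad\tau:=t(C_{h-1},U).
\]
Note that $|U|\leq1$ and $\sigma^2\leq\gamma\leq2$. Let $a(J)$ be the number of $(h-1)$-cycles in a graph $J$, and let $a:=a(F)$, so that $a=0$ if $m\geq3$. Our key estimate says that, in a rich graphon, each cycle of the chain gains a factor $\exp(c\gamma)$.

\begin{proposition}\label{key}
There are $c,C>0$, depending only on $m,r,h,d$ and $F$, such that for every $s\geq1$ and every rich graphon $W$ of density $p$,
\[
t(H_s,W)\geq p^{e(H_s)}\exp\big((cs-C)\gamma+ap^{1-h}\tau\big).
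\]
\end{proposition}

Its proof needs two lemmas. The first is in the spirit of the estimates of Lov\'asz~\cite{L11} and of Fox and Wei~\cite{FW17} for the local form of Sidorenko's conjecture. It is the point at which $K_4$ has to be excluded.

\begin{lemma}\label{signed}
We have $|\tau|\leq\gamma^{1/2}$. Moreover, let $J\neq C_{h-1}$ be a $K_4$-free graph of girth at least $h-1$, with at least two edges and no isolated vertices. Then $|t(J,U)|\leq\gamma$. If $J$ is a forest, then $|t(J,U)|\leq\sigma^2$.
\end{lemma}

\begin{proof}
View $U$ as an operator on $L^2[0,1]$, with eigenvalues $\lambda_i\in[-1,1]$, so that $t(C_h,U)=\sum_i\lambda_i^h$. Let $j\geq h/2$, and let $D_1,\dots,D_{j-1}$ be multiplications by functions with values in $[-1,1]$. H\"older's inequality for Schatten norms gives
\begin{equation}\label{schatten}
\|UD_1U\cdots D_{j-1}U\|_{\mathrm{HS}}\leq\Big(\sum_i\lambda_i^{2j}\Big)^{1/2}\leq\gamma^{1/2},
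\end{equation}
where the Hilbert--Schmidt norm is the $L^2$-norm of the corresponding function on $[0,1]^2$. For $\ell\geq h-1$, we have $t_x(C_\ell,U)=\int U(x,y)U^{\ell-1}(x,y)\,dy$, where $U^{\ell-1}$ is the operator power. As $\ell-1\geq h/2$, the function $x\mapsto t_x(C_\ell,U)$ has $L^2$-norm at most $\gamma^{1/2}$. In particular, $|\tau|\leq\gamma^{1/2}$.

Call a cycle of $J$ \emph{good} if two of its vertices $x,y$ split it into arcs of length at least $h/2$ and it has no chord except possibly $xy$. If $J$ has a good cycle, fix the variables outside it and integrate over the inner vertices of the two arcs. This gives two functions of the form in~\eqref{schatten}, and all other factors are at most $1$ in absolute value. So $|t(J,U)|\leq\gamma$ by the Cauchy--Schwarz inequality.

Suppose that $J$ has an even cycle, and let $Z$ be a shortest one. By minimality, every chord splits $Z$ into two arcs of even length. If two chords did not cross, then they would cut off edge-disjoint arcs, and replacing these arcs by the chords would give a shorter even cycle. If two chords cross, then their ends split $Z$ into consecutive arcs whose lengths $\ell_1,\ell_2,\ell_3,\ell_4$ have equal parity. We obtain even cycles of lengths $\ell_1+\ell_3+2$ and $\ell_2+\ell_4+2$, so minimality forces all $\ell_i=1$, which gives a $K_4$. Hence $Z$ has at most one chord. Since $Z$ has length at least $h$, and a chord splits it into arcs of length at least $h-2\geq h/2$, the cycle $Z$ is good.

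If $J$ has no even cycle, then each of its blocks is an edge or an odd cycle. If there is just one block, then $J$ is a cycle of length at least $h+1$, which is good. Otherwise, choose two blocks that each contain at most one cut vertex. Root each at its cut vertex if it has one, and arbitrarily if not. Integrating over the non-root vertices of such a block gives a function of the root, whose $L^2$-norm is $\sigma$ for an edge and at most $\gamma^{1/2}$ for a cycle. The Cauchy--Schwarz inequality gives both bounds.
\end{proof}

The second lemma is a standard use of Jensen's inequality for the logarithm, as in the work of Li and Szegedy~\cite{LS11}.

\begin{lemma}\label{walk}
Let $K\geq0$ be a kernel with $T:=\int K>0$, and put $b(x):=\int K(x,y)\,dy$ and $\nu:=b/T$. For $s\geq1$ and bounded functions $\varphi_0,\dots,\varphi_s\geq0$,
\[
\int\prod_{i=1}^sK(x_{i-1},x_i)\prod_{i=0}^s\varphi_i(x_i)\,d\mu^{s+1}\geq T\exp\Big(\int_{\{b>0\}}\nu\log\big(b^{s-1}\varphi_0\cdots\varphi_s\big)\Big).
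\]
\end{lemma}

\begin{proof}
Let $X_0,\dots,X_s$ be the Markov chain with initial density $\nu$ and transition density $K(x,y)/b(x)$. By symmetry of $K$, each $X_i$ has density $\nu$. The left side equals $T\cdot\mathbb{E}\big[\prod_{i=1}^{s-1}b(X_i)\prod_{i=0}^s\varphi_i(X_i)\big]$, and $\mathbb{E}Z\geq\exp(\mathbb{E}\log Z)$ for every bounded $Z\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Implicit constants depend only on $m,r,h,d$ and $F$, and never on $s$ or~$W$. Let $V:=W/p=1+U/p$, so that $0\leq V\leq2m$. Let $J$ be a fixed $K_4$-free graph of girth at least $h-1$. Expanding $t(J,V)$ over the subsets of $E(J)$, and using $\int U=0$ and Lemma~\ref{signed}, we get
\[
t(J,V)=1+a(J)p^{1-h}\tau+O_J(\gamma).
\]
If $J$ is rooted and $J'$ consists of two copies of $J$ glued at the root, then $a(J')=2a(J)$, and hence
\[
\int\big(t_x(J,V)-1\big)^2dx=t(J',V)-2t(J,V)+1=O_J(\gamma).
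\]
Root $H_0$ at $o_0$, and put $f(x):=t_x(H_0,V)$ and $q(x):=t_x(C_h,V)$. Then
\begin{equation}\label{moments}
\int(f-1)=ap^{1-h}\tau+O(\gamma),\qquad\|f-1\|_2^2=O(\gamma),\qquad\|q-1\|_2^2=O(\gamma).
\end{equation}
As the proper subgraphs of $C_h$ are forests, the same expansion also gives
\begin{equation}\label{cycle}
t(C_h,V)=1+p^{-h}t(C_h,U)+O(\sigma^2)\geq1+\gamma-O(\sigma^2).
\end{equation}

Let $u(x):=\int V(x,y)\,dy$, so that $\int u=1$ and $\|u-1\|_2=\sigma/p$. Each leaf of $H_s$ contributes a factor $u$ at its neighbour. We discard the points of small degree by setting $A:=\{x:u(x)\geq1/4\}$ and $w:=u\mathbf{1}_A$. With $\ell:=h/2$, define
\[
Q(x_0,x_\ell):=\big(w(x_0)w(x_\ell)\big)^{(d-4)/4}\int\prod_{i=1}^{\ell}V(x_{i-1},x_i)\prod_{i=1}^{\ell-1}w(x_i)^{d-2}\,dx_1\cdots dx_{\ell-1}
\]
and $K(x,y):=Q(x,y)^2$. The kernel $K$ accounts for one cycle of the chain, with $(d-4)/2$ leaves assigned to it at each of $o_{i-1}$ and $o_i$, and all $d-2$ leaves at each of its other vertices. Put $b(x):=\int K(x,y)\,dy$ and $T:=\int b$.

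\medskip
\noindent\emph{Step 1: $T\geq1+\sigma^2/(9m)$.}
Let $V_A:=V\mathbf{1}_{A\times A}$, $u_A(x):=\int V_A(x,y)\,dy$, $\rho:=\int V_A$ and $\zeta:=1-\mu(A)$. As $u<1/4$ outside $A$, we have $1-\zeta/2\leq\rho\leq1$. Put $\psi(y):=y\log y-y+1\geq0$ and $I:=\int\psi(u_A)$. Since $\psi(0)=1$, we have $I\geq\zeta$. Therefore
\[
\int u_A\log u_A=I-(1-\rho)\geq I/2\qquad\text{and}\qquad\rho\geq1-\zeta/2\geq\exp(-\zeta)\geq\exp(-I).
\]
Use $V\geq V_A$ and $w\geq u_A$ in the definition of $Q$, and apply Lemma~\ref{walk} to $V_A$. With $L:=(\ell-1)(d-1)+(d-4)/2\geq3$, we obtain
\[
\int Q\geq\rho\exp\Big(\frac L\rho\int u_A\log u_A\Big)\geq\exp(I/2),
\]
so $T\geq(\int Q)^2\geq1+I$. On $[0,2m]$ we have $\psi(y)\geq(y-1)^2/(4m)$, whence $\|u_A-1\|_2^2\leq4mI$. Also $0\leq u-u_A\leq2m$, whence $\|u-u_A\|_2^2\leq2m(1-\rho)\leq mI$. Thus $\sigma^2\leq\|u-1\|_2^2\leq9mI$, as required.

\medskip
\noindent\emph{Step 2: $\|b-1\|_2^2=O(\gamma)$, and $T\geq\exp(c\gamma)$ for a constant $c>0$.}
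With indices modulo $h$,
\[
b(x_0)=\int\prod_{i=0}^{h-1}V(x_i,x_{i+1})\prod_{i=0}^{h-1}\big(1+\xi_i(x_i)\big)\,dx_1\cdots dx_{h-1},
\]
where $\xi_i:=w^{\theta_i}-1$ and $\theta_i\in\{(d-4)/2,\,d-2\}$. Pointwise, $\xi_i=\theta_i(u-1)+O((u-1)^2)$. This is Taylor's theorem on $A$, and it holds outside $A$ because $|u-1|>3/4$ there. Hence $\xi_i=O(1)$, $\|\xi_i\|_2=O(\sigma)$ and $\int\xi_i=O(\sigma^2)$.

Now expand the second product. This gives $\|b-q\|_2=O(\sigma)$, so the first assertion follows from~\eqref{moments}. The terms with at least two factors $\xi_i$ contribute $O(\sigma^2)$ to $T$, so
\[
T=t(C_h,V)+\sum_i\int\xi_iq+O(\sigma^2).
\]
By~\eqref{moments}, $\int\xi_iq=\int\xi_i+\int\xi_i(q-1)=O(\sigma\gamma^{1/2})$. Then~\eqref{cycle} and the AM--GM inequality give
\[
T-1\geq\gamma-O(\sigma\gamma^{1/2})\geq\gamma/2-O(\sigma^2).
\]
Together with Step 1, this shows that $\gamma=O(T-1)$. The second assertion follows, as $\gamma\leq2$.

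\medskip
\noindent\emph{Step 3: on $A$, the function $f$ is bounded below by a positive constant.}
Let $v:=v(H_0)$. The complete $r$-partite $r$-graph with classes of size $v$ is Sidorenko, by $r$ applications of Jensen's inequality. For a graphon $W'$, apply this to $\Psi=\prod_{i<j}W'(x_i,x_j)$. Since $W'\leq1$, we get $t(J,W')\geq t(K_r,W')^{v^r}$ for every $r$-colourable graph $J$ on at most $v$ vertices.

If $x\in A$, then $\int W(x,y)\,dy\geq p/4\geq2\beta$, so $Y:=\{y:W(x,y)\geq\beta\}$ has measure at least $\beta$. Restricting all non-root variables to $Y$ and using that $W$ is rich, we find
\[
f(x)\geq t_x(H_0,W)\geq\beta^{d+v}\,t(H_0-o_0,W[Y])\geq\beta^{d+v}\eta^{rv^r}.
\]

\medskip
\noindent\emph{Step 4: the chain.}
Write $f=f_0u^{d-2}$, where $f_0$ is the rooted density in $V$ of $H_0$ with $d-2$ leaves at $o_0$ removed. In $H_s$, the vertex $o_0$ has two leaves fewer than in $H_0$, each of $o_1,\dots,o_{s-1}$ has $d-4$ leaves, and $o_s$ has $d-2$. Since $u\geq w$,
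\[
t(H_s,V)\geq\int f_0(x_0)\,w(x_0)^{(d-4)/2}\,w(x_s)^{d/2}\prod_{i=1}^sK(x_{i-1},x_i)\,d\mu^{s+1}.
\]
The probability density $\nu:=b/T$ vanishes outside $A$, and $f_0w^{d-2}=f$ on $A$. Moreover, $\int\nu\log b=\log T+\int\nu\log\nu\geq\log T$. So Lemma~\ref{walk} yields
\begin{equation}\label{chain}
t(H_s,V)\geq T^s\exp\Big(\int_A\nu\log f\Big).
\end{equation}
As $T\geq1$, we have $\nu=O(1)$ and $\|\nu-1\|_2\leq\|b-T\|_2\leq\|b-1\|_2=O(\gamma^{1/2})$. By Step 3, $\log f\geq(f-1)-O((f-1)^2)$ on $A$. Hence, by~\eqref{moments},
\[
\int_A\nu\log f\geq\int(f-1)+\int(\nu-1)(f-1)-O\big(\|f-1\|_2^2\big)\geq ap^{1-h}\tau-O(\gamma).
\]
Substituting this and $T\geq\exp(c\gamma)$ into~\eqref{chain} completes the proof.
\end{proof}

To apply Proposition~\ref{key}, we must find rich graphons in an arbitrary colouring. The degree bound in Theorem~\ref{general} is linear in $r$ because $\log(1/\alpha)$ is.

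\begin{lemma}\label{dichotomy}
Let $W_1,\dots,W_m$ be graphons with sum $1$. Then either all of them are rich, or there are $i$ and a set $Y$ with $\mu(Y)\geq\alpha$ such that $W_i[Y]$ is rich and has density at least $\frac1m\exp\big(\frac1{2m}\big)$.
\end{lemma}

\begin{proof}
Put $\kappa_{i,j}(Y):=\mu(Y)^jt(K_j,W_i[Y])$, with $\kappa_{i,0}:=1$. Let $\omega_i(Y)$ be the largest $j\in\{0,\dots,r\}$ with $\kappa_{i,j}(Y)\geq\eta^j$. Passing to a subset of $Y$ cannot increase $\kappa_{i,j}$, and so cannot increase $\omega_i$. Start with $Y=[0,1]$. As long as some $Y'\subseteq Y$ with $\mu(Y')\geq\beta\mu(Y)$ has a smaller value of $\sum_i\omega_i$, replace $Y$ by $Y'$. There are at most $mr$ replacements. So the final set satisfies $\mu(Y)\geq\alpha$, and $\omega_i(Y')=\omega_i(Y)$ for all $i$ and all $Y'\subseteq Y$ with $\mu(Y')\geq\beta\mu(Y)$.

Suppose that $W_i[Y]$ has density at least $8\beta$, and let $j:=\omega_i(Y)$. The points $x\in Y$ with $\int_YW_i(x,y)\,dy\geq2\beta\mu(Y)$ form a set of measure at least $\beta\mu(Y)$. For each of them, $Y_x:=\{y\in Y:W_i(x,y)\geq\beta\}$ has measure at least $\beta\mu(Y)$, so $\kappa_{i,j}(Y_x)\geq\eta^j$. If $j<r$, this gives
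\[
\kappa_{i,j+1}(Y)\geq\beta\mu(Y)\cdot\beta^j\eta^j\geq\eta^{j+1},
\]
a contradiction. Thus $\omega_i(Y)=r$, and $W_i[Y]$ is rich by the choice of $Y$.

If every $W_i[Y]$ has density at least $8\beta$, then $\sum_i\omega_i(Y)=mr$. So no replacement took place, and all the $W_i$ are rich. Otherwise, some $W_i[Y]$ has density at least
\[
\frac{1-8\beta}{m-1}=\frac1m\cdot\frac{2m-1}{2m-2}\geq\frac1m\exp\Big(\frac1{2m}\Big),
\]
and this graphon is rich by the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemma~\ref{structure}, it suffices to show that $G_s$ is $m$-common when $s$ is large in terms of $m,r,h,d$ and $F$. Put $M:=cs-C$ and $E:=e(H_s)$, both of which tend to infinity with $s$. With $N:=e(\HH)$, we have $e(G_s)=NE$ and $v(G_s)=2NE/d$. Let $W_1,\dots,W_m$ be graphons with sum $1$.

Suppose first that the second alternative of Lemma~\ref{dichotomy} holds. The assumption on $d$ says that $\alpha^{2/d}\geq\exp(-\frac1{4m})$. By~\eqref{glue} and Proposition~\ref{key}, in which $|\tau|\leq1$,
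\[
t(G_s,W_i)\geq\alpha^{2NE/d}\,t(H_s,W_i[Y])^N\geq m^{-NE}\exp\Big(N\Big(\frac E{4m}-a(2m)^{h-1}\Big)\Big)\geq m^{1-NE}.
\]

Suppose now that all the $W_i$ are rich, with densities $p_i$. We claim that
\begin{equation}\label{goal}
\sum_{i=1}^mt(H_s,W_i)^{2/E}\geq\frac1m.
\end{equation}
If $a=0$, then by Proposition~\ref{key} the sum is at least $\sum_ip_i^2\geq1/m$. If $a>0$, then $m=2$, and we may write $p_1=\frac12+\delta$ and $p_2=\frac12-\delta$ with $|\delta|\leq\frac14$. As $W_2-p_2=-(W_1-p_1)$, the two graphons have the same value of $\gamma$ and opposite values of $\tau$. Let $\tau$ denote the value for $W_1$. Proposition~\ref{key}, together with $\exp(y)\geq1+y$ and $|\tau|\leq\gamma^{1/2}$, bounds the sum in~\eqref{goal} from below by
\[
(p_1^2+p_2^2)\Big(1+\frac{2M\gamma}E\Big)+\frac{2a\tau}E\big(p_1^{3-h}-p_2^{3-h}\big)\geq\frac12+\frac2E\Big(\delta^2+\frac{M\gamma}2-C'|\delta|\gamma^{1/2}\Big),
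\]
where $C'$ depends only on $a$ and $h$. The last bracket is nonnegative once $2M\geq(C')^2$, which proves~\eqref{goal}. Finally,~\eqref{glue},~\eqref{goal} and the convexity of $y\mapsto y^{NE/2}$ give
\[
\sum_{i=1}^mt(G_s,W_i)\geq\sum_{i=1}^m\big(t(H_s,W_i)^{2/E}\big)^{NE/2}\geq m\cdot(m^{-2})^{NE/2}=m^{1-e(G_s)}.\qedhere
\]
\end{proof}

\section{Concluding remarks}

The threshold $d_0(m)$ in Theorem~\ref{multi} has to grow with $m$, because a connected non-bipartite graph of average degree $d$ is not $m$-common for $m\geq2d\log_2d$~\cite[Section~2]{KNNVW}. For two colours, our proof gives a very large $d_0$, but we know of no obstruction in small degrees.

\begin{question}
Does Theorem~\ref{main} hold with $d_0=3$?
\end{question}

Although the degree of $G_s$ does not depend on its girth, the double induction in Proposition~\ref{hyper} makes its order enormous. It would be interesting to know whether, for fixed $r$ and $k$, the graphs in Corollary~\ref{exact} can have only exponentially many vertices in $g$. Lastly, Behague, Morrison and Noel~\cite[Conjecture~7.2]{BMN} also conjectured that every nonempty $K_4$-free graph has a common blow-up. Our graphs are not blow-ups of $F$, and we do not settle that conjecture.

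\end{document}
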